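\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\let\geq\geqslant
\let\leq\leqslant

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\bs}{\boldsymbol}
\newcommand{\on}{\operatorname}
\renewcommand{\Re}{\on{Re}}
\renewcommand{\Im}{\on{Im}}

\begin{document}

\title[Bethe algebra and the Grace--Heawood theorem]
{Bethe algebra and the Grace--Heawood theorem for rational functions
and Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Grace--Heawood theorem from polynomials to rational
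functions, with the sharp constant. In particular, a rational function of
degree $d$ without critical points in the unit disc is injective in the
concentric disc of radius $\tan\frac{\pi}{2d}$. We also show that if a
nonzero member of an $m$-dimensional space of polynomials of degree at most
$d$ has $m$ zeros in the unit disc, then the Wronskian of the space has a
zero of modulus less than $4d$.
\end{abstract}

\maketitle

\section{Introduction}

The Grace--Heawood theorem is the classical complex substitute for Rolle's
theorem. It says that a polynomial of degree $d\geq2$ taking equal values at
$1$ and $-1$ has a critical point in the disc $|u|\leq\cot\frac{\pi}{d}$,
see \cite{Gr}, \cite{He}. Its companion, the Alexander--Kakeya theorem, says
that a polynomial of degree $d$ without critical points in the unit disc is
injective in the disc $|u|<\sin\frac{\pi}{d}$, see \cite{Al}, \cite{Ka}.
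Both constants are sharp, see \cite{Ma}.

The classical proofs use that a polynomial is recovered linearly from its
derivative. Nothing similar holds for rational functions. Up to M\"obius
transformations of the target, the number of rational functions of degree
$d$ with $2d-2$ prescribed generic critical points is a Catalan number, see
\cite{Go}. The Grace--Heawood problem for rational functions is the case
$m=2$ of the following problem. Let $V$ be an $m$-dimensional space of
polynomials, and suppose that a nonzero member of $V$ has $m$ zeros in a
given set. How far from this set can the nearest zero of the Wronskian of
$V$ be?

Two results in this direction are known. If the Wronskian has only real
zeros, then every real interval containing $m$ zeros of a nonzero member of
$V$ contains a zero of the Wronskian. This is the disconjugacy conjecture of
Eremenko \cite{Er}, proved by Karp and Purbhoo \cite{KP}. For $m=2$ it
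follows from the work of Eremenko and Gabrielov \cite{EG}. For complex
zeros, Colbrook \cite{Co} shows by compactness that, for a disc and for
polynomials of bounded degree, the distance in question is bounded. He uses
this in his proof of the Kung--Traub conjecture. That argument gives no
value for the bound, and we know of no explicit bound in the literature,
even for $m=2$.

In this paper we solve the problem for rational functions, and for general
$m$ we find the correct order of growth in the degree. Let $f$ be a rational
function of degree $d$ with $f(a)=f(b)$, $a\neq b$. Our first theorem says
that the segment $[a,b]$ is seen at an angle at least $\pi/d$ from some
critical point of $f$, and lists the extremal functions, see
Theorem~\ref{rational}. It follows that the Grace--Heawood and
Alexander--Kakeya theorems hold for rational functions with the sharp
constants $\cot\frac{\pi}{2d}$ and $\tan\frac{\pi}{2d}$. Our second theorem
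concerns spaces of polynomials of degree at most $d$ of any dimension $m$.
If a nonzero member has $m$ zeros in the unit disc, then the Wronskian has a
zero of modulus less than $4d$, see Theorem~\ref{general}. Linear growth in
$d$ is necessary for every fixed $m\geq2$. We do not determine the best
constant for $m\geq3$.

Both proofs use the Bethe algebra of the Gaudin model. Mukhin, Tarasov and
Varchenko showed that the spaces of polynomials with a given Wronskian
correspond to eigenvectors of this algebra, see \cite{MTV1}, \cite{MTV2}.
We use the explicit form of the correspondence found in \cite{KP}. The
applications to reality and positivity rest on the self-adjointness of the
algebra for real zeros of the Wronskian. For complex zeros the algebra is
not self-adjoint, but an eigenvalue is still the expectation value of the
operator in a unit vector. This allows us to write the interpolation
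determinant of $V$ as an average of products of linear factors, see
Theorem~\ref{mean}. We then estimate the average using the representation
theory of the symmetric and unitary groups.

Section~\ref{sec mean} contains the formula for the interpolation
determinant. Rational functions are treated in Section~\ref{sec rat}, and
spaces of arbitrary dimension in Section~\ref{sec gen}. In
Section~\ref{sec cor} we derive the radius of univalence, a sharp bound for
the Schwarzian derivative, and a complex version of the disconjugacy
theorem.

\section{Interpolation determinants and the Bethe algebra}\label{sec mean}

\subsection{The interpolation determinant}
Let $V\subset\C[u]$ be a space of dimension $m$ with a basis
$f_1,\dots,f_m$. The degrees of the nonzero members of $V$ are the numbers
$\nu_j+m-j$, $j=1,\dots,m$, for a partition $\nu$ with at most $m$ parts.
The determinant $\det\bigl(f_j^{(k-1)}(u)\bigr)$ is a polynomial of degree
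$n=|\nu|$. Its monic multiple
\[
W_V(u)=\prod_{i=1}^n(u-z_i)
\]
is called the {\it Wronskian} of $V$.

Let $\bs x=(x_1,\dots,x_m)$. Define the {\it interpolation determinant} of
$V$ by
\[
\tau_V(\bs x)=c\ \frac{\det\bigl(f_j(x_k)\bigr)_{j,k=1}^m}
{\prod_{j<k}(x_j-x_k)}\,.
\]
It is a symmetric polynomial. Its restriction to the diagonal is a nonzero
multiple of the Wronskian, and we choose the constant $c$ so that
$\tau_V(u,\dots,u)=W_V(u)$.

For a partition $\la$ with at most $m$ parts, let $s_\la$ be the Schur
polynomial, and set
\[
\Delta^\la=\det\bigl(f_j^{(\la_k+m-k)}(0)\bigr)_{j,k=1}^m\,,\qquad
(m)_\la=\prod_{k=1}^m\frac{(\la_k+m-k)!}{(m-k)!}\,.
\]
The numbers $\Delta^\la$ are the {\it Pl\"ucker coordinates} of $V$.

\begin{lem}\label{tau}
We have $\tau_V(\bs x)=0$ if and only if some nonzero $h\in V$ is divisible
by $\prod_{k=1}^m(u-x_k)$. Moreover, $\tau_V$ is a nonzero constant multiple
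of $\sum_\la\Delta^\la s_\la(\bs x)/(m)_\la$.
\end{lem}
\begin{proof}
Up to a nonzero constant, $\tau_V$ is the determinant of the divided
differences $f_j[x_1,\dots,x_k]$. This gives the first statement. For the
second, expand each $f_j$ in the basis $u^p/p!$ and apply the Cauchy--Binet
formula.
\end{proof}

If $n=0$, then $\tau_V=1$. In the rest of this section we assume $n\geq1$.

\subsection{The Bethe algebra}
For $A\subset\{1,\dots,n\}$, let $S_A\subset S_n$ be the group of
permutations of $A$. For a partition $\la$ of $|A|$, let $M_\la$ be the
corresponding irreducible module of $S_A$, with character $\chi^\la$. Set
\[
\alpha^\la_A=\sum_{\si\in S_A}\chi^\la(\si)\,\si\,,\qquad
\beta^\la=\sum_{|A|=|\la|}\alpha^\la_A\,\prod_{i\notin A}(-z_i)\,.
\]
By \cite{KP}, the elements $\beta^\la\in\C[S_n]$ commute and generate the
Bethe subalgebra introduced in \cite{MTV2}. The next theorem is the only
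non-classical result that we use. It holds for arbitrary complex
$z_1,\dots,z_n$. The parameters in \cite{KP} are the negatives of ours.

\begin{thm}[\cite{KP}, Theorem 1.3]\label{KP}
Let $V$, $\nu$ and $z_1,\dots,z_n$ be as above. The $S_n$-module $M_\nu$
contains a common eigenvector of the elements $\beta^\la$ whose eigenvalues,
for $\la$ with at most $m$ parts, equal $c'\Delta^\la$ with a constant $c'$
independent of $\la$.
\qed
\end{thm}

The group $S_n$ acts on $(\C^m)^{\otimes n}$ by permuting the factors, and
the action preserves the standard Hermitian product $\langle\ ,\ \rangle$.
Since $\nu$ has at most $m$ parts, this space contains a copy of $M_\nu$.
We fix an eigenvector $\psi$ as in Theorem~\ref{KP} in such a copy, with
$\langle\psi,\psi\rangle=1$.

\subsection{The interpolation operator}
Let $X=\on{diag}(x_1,\dots,x_m)$, and let $dU$ be the Haar probability
measure on $U(m)$. Define the {\it interpolation operator} on
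$(\C^m)^{\otimes n}$ by
\[
T(\bs x)=\int(UXU^{-1}-z_1)\otimes\dots\otimes(UXU^{-1}-z_n)\,dU\,.
\]
Related generating functions of Gaudin transfer matrices are studied in
\cite{ALTZ}, \cite{KMT}.

Let $\Pi_A^\la=(\dim M_\la/|A|!)\,\alpha_A^\la$ be the orthogonal projection
of $(\C^m)^{\otimes n}$ onto the $\la$-isotypic component of $S_A$. For an
$m\times m$ matrix $Y$, denote by $Y^{\otimes A}$ the operator acting by $Y$
in the factors from $A$ and by the identity in the other factors.

\begin{lem}\label{operator}
We have
\begin{equation}\label{average}
\int(UXU^{-1})^{\otimes A}\,dU\,=\,
\sum_\la\frac{s_\la(\bs x)}{s_\la(1,\dots,1)}\,\Pi_A^\la\,=\,
\sum_\la\frac{s_\la(\bs x)}{(m)_\la}\,\alpha_A^\la\,,
\end{equation}
where $\la$ runs over the partitions of $|A|$ with at most $m$ parts.
Moreover, $T(\bs x)\psi=\tau_V(\bs x)\psi$.
\end{lem}
\begin{proof}
The integral commutes with the actions of $S_A$ and $U(m)$ on the factors
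from $A$. By the Schur--Weyl duality it is a scalar on each isotypic
component, and the scalar is found by taking the trace. The second equality
in \eqref{average} is the formula
$s_\la(1,\dots,1)=(m)_\la\dim M_\la/|\la|!$, see \cite{Mac}.

Expanding the tensor product in $T(\bs x)$, we get
$T(\bs x)=\sum_\la\beta^\la s_\la(\bs x)/(m)_\la$. By Theorem~\ref{KP} and
Lemma~\ref{tau}, the vector $\psi$ is an eigenvector of $T(\bs x)$, and the
eigenvalue is a constant multiple of $\tau_V(\bs x)$. The constant is $1$
because $T(u,\dots,u)=W_V(u)$.
\end{proof}

\subsection{The mean value formula}
Let $e_1,\dots,e_m$ be the standard basis of $\C^m$. Define a random vector
$J=(J_1,\dots,J_n)$ with values in $\{1,\dots,m\}^n$ by letting the
probability of $(j_1,\dots,j_n)$ be
\[
\int\bigl|\langle Ue_{j_1}\otimes\dots\otimes Ue_{j_n},\psi\rangle\bigr|^2
\,dU\,.
\]
These numbers add up to one. They do not depend on $\bs x$. We write $\E$
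for the expectation.

\begin{thm}\label{mean}
We have
\begin{equation}\label{mean formula}
\tau_V(\bs x)=\E\prod_{i=1}^n(x_{J_i}-z_i)\,.
\end{equation}
For every $A\subset\{1,\dots,n\}$, we have
\begin{equation}\label{marginal}
\E\prod_{i\in A}x_{J_i}=\sum_{\la\subset\nu,\ |\la|=|A|}
\langle\psi,\Pi_A^\la\psi\rangle\,\frac{s_\la(\bs x)}{s_\la(1,\dots,1)}\,.
\end{equation}
The coefficients $\langle\psi,\Pi_A^\la\psi\rangle$ are non-negative and add
up to one. In particular, each $J_i$ is uniformly distributed.
\end{thm}
\begin{proof}
For each $U$, the vectors $Ue_{j_1}\otimes\dots\otimes Ue_{j_n}$ form an
orthonormal eigenbasis of $\bigotimes_i(UXU^{-1}-z_i)$ and of
$(UXU^{-1})^{\otimes A}$. Hence the right side of \eqref{mean formula} is
$\langle\psi,T(\bs x)\psi\rangle$, and the left side of \eqref{marginal} is
the expectation value of the operator \eqref{average} in $\psi$. Both
formulas now follow from Lemma~\ref{operator}, since the branching rule
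gives $\Pi_A^\la\psi=0$ unless $\la\subset\nu$. The last statement is the
case $|A|=1$.
\end{proof}

\section{Rational functions}\label{sec rat}

\subsection{The Grace--Heawood theorem}
Let $a,b\in\C$ be distinct. For $z\in\C$, denote by $\theta(z)\in[0,\pi]$
the angle at which the segment $[a,b]$ is seen from $z$:
\[
\theta(z)=\Bigl|\arg\frac{z-b}{z-a}\Bigr|\,.
\]
For $z\in[a,b]$, we set $\theta(z)=\pi$. Let $z^*$ be the reflection of $z$
in the line through $a$ and $b$. Critical points of a rational function are
those of the map $\C\mathbb P^1\to\C\mathbb P^1$, so they include the
multiple poles.

\begin{thm}\label{rational}
Let $f$ be a rational function of degree $d\geq2$ with $f(a)=f(b)$. Then $f$
has a critical point $z\in\C$ with $\theta(z)\geq\pi/d$.

Moreover, $f$ has a critical point with $\theta(z)>\pi/d$ unless
\begin{equation}\label{extremal}
f(u)=\gamma\Bigl(\Bigl(\frac{u-z}{u-z^*}\Bigr)^{d}\,\Bigr)\,,
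\end{equation}
where $\gamma$ is a M\"obius transformation and $\theta(z)=\pi/d$. Every
function \eqref{extremal} satisfies $f(a)=f(b)$.
\end{thm}

We prove Theorem~\ref{rational} in Section~\ref{proof rat}.

\subsection{The Schwarzian derivative}
Write $f=f_2/f_1$ with coprime polynomials, and let $V$ be the span of
$f_1,f_2$. The zeros $z_1,\dots,z_n$ of $W_V$ are the finite critical points
of $f$, listed with multiplicities, and $1\leq n\leq2d-2$.

Let $J$ be the random vector of Theorem~\ref{mean}. Set $\ep_i=1$ if
$J_i=1$, and $\ep_i=-1$ if $J_i=2$. Then $\E\ep_i=0$. Let
\[
K_{il}=\E\,\ep_i\ep_l\,,\qquad
S_f=\frac{f'''}{f'}-\frac32\Bigl(\frac{f''}{f'}\Bigr)^2.
\]

The following lemma is a form of the well-known relation between the
$\mathfrak{sl}_2$ Gaudin Hamiltonians and Fuchsian equations of second
order.

\begin{lem}\label{schwarzian}
We have
\[
S_f(u)=-\frac32\ \E\Bigl(\sum_{i=1}^n\frac{\ep_i}{u-z_i}\Bigr)^2
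=-\frac32\sum_{i,l=1}^n\frac{K_{il}}{(u-z_i)(u-z_l)}\,.
\]
\end{lem}
\begin{proof}
For generic $u$, the definition of $\tau_V$ and the Taylor formula give
\[
\frac{\tau_V(u+s,u-s)^2}{W_V(u+s)\,W_V(u-s)}
=\frac{\bigl(f(u+s)-f(u-s)\bigr)^2}{4s^2f'(u+s)f'(u-s)}
=1-\frac23\,S_f(u)\,s^2+O(s^3)\,.
\]
Let $c_i=1/(u-z_i)$. By \eqref{mean formula}, the left side equals
\[
\Bigl(\E\prod_{i=1}^n(1+s\ep_ic_i)\Bigr)^2\,\prod_{i=1}^n(1-s^2c_i^2)^{-1}
=1+s^2\sum_{i,l=1}^nK_{il}\,c_ic_l+O(s^3)\,.
\]
Compare the coefficients of $s^2$.
\end{proof}

The next estimate is a variant of Anderson's bound for the Heisenberg
antiferromagnet, see \cite{An}.

\begin{lem}\label{row}
For $I\subset\{1,\dots,n\}$ and $i\in I$, we have
$\sum_{l\in I}|K_{il}|\leq(|I|+4)/3$. Consequently, for any complex numbers
$c_i$,
\begin{equation}\label{form}
\sum_{i,l\in I}|K_{il}\,c_ic_l|\leq\frac{|I|+4}{3}\,\sum_{i\in I}|c_i|^2\,.
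\end{equation}
\end{lem}
\begin{proof}
We have $K_{ii}=1$. For $l\neq i$, let $\si_{il}$ be the transposition of
$i$ and $l$. Formula \eqref{marginal} with $A=\{i,l\}$ and $\bs x=(1,-1)$
gives
\[
K_{il}=\frac13\Bigl\langle\psi,\frac{1+\si_{il}}2\,\psi\Bigr\rangle
-\Bigl\langle\psi,\frac{1-\si_{il}}2\,\psi\Bigr\rangle
=\frac{2\langle\psi,\si_{il}\psi\rangle-1}{3}\,.
\]
In particular, $K_{il}\leq1/3$.

Let $B=\{l\in I\ |\ K_{il}<0\}$. The self-adjoint operator
$\sum_{l\in B}\si_{il}$ is a Jucys--Murphy element of the group
$S_{B\cup\{i\}}$. Its eigenvalues in $M_\la$ are contents of boxes of $\la$,
see \cite{OV}. Only partitions with at most two parts occur in
$(\C^2)^{\otimes n}$, so the eigenvalues are at least $-1$. Thus
$\sum_{l\in B}|K_{il}|\leq(|B|+2)/3$, and
\[
\sum_{l\in I}|K_{il}|\leq1+\frac{|I|-1-|B|}{3}+\frac{|B|+2}{3}
=\frac{|I|+4}{3}\,.
\]
To get \eqref{form}, use $2|c_ic_l|\leq|c_i|^2+|c_l|^2$ and $K_{il}=K_{li}$.
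\end{proof}

\subsection{An inequality of Wirtinger type}
Let $a<b$ be real. For $z\in\C\setminus\R$, set
\[
\om_z(x)=\Bigl|\Im\frac1{x-z}\Bigr|=\frac{|\Im z|}{|x-z|^2}\,,
\qquad x\in\R\,.
\]
Then $\int_a^b\om_z\,dx=\theta(z)$ and $0<\theta(z)<\pi$.

\begin{lem}\label{wirtinger}
Let $y$ be a smooth complex function on $[a,b]$ with $y(a)=y(b)=0$. Let
$\theta=\theta(z)$. Then
\[
\int_a^b\om_z^2\,|y|^2\,dx\leq\frac{\theta^2}{\pi^2-\theta^2}
\int_a^b|y'|^2\,dx\,.
\]
If equality holds, then $y''+(\pi^2/\theta^2-1)\,\om_z^2\,y=0$.
\end{lem}
\begin{proof}
Let $g=\om_z^{-1/2}$. A direct computation gives $g''=\om_z^2\,g$. Introduce
the variable $\phi=\int_a^x\om_z$, which runs over $[0,\theta]$, and write
$y=g\,\eta(\phi)$. Since $gg''=\om_z$, integration by parts gives
\[
\int_a^b|y'|^2\,dx=\int_0^\theta\bigl(|\eta'|^2-|\eta|^2\bigr)\,d\phi\,,
\qquad
\int_a^b\om_z^2\,|y|^2\,dx=\int_0^\theta|\eta|^2\,d\phi\,.
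\]
The inequality of the lemma is therefore Wirtinger's inequality
$\int|\eta'|^2\geq(\pi/\theta)^2\int|\eta|^2$. In the case of equality we
have $\eta''=-(\pi/\theta)^2\eta$. It remains to note that
$y''=\om_z^2\,g\,(\eta+\eta'')$.
\end{proof}

\subsection{Proof of Theorem \ref{rational}}\label{proof rat}
After an affine change of the variable, we may assume that $a<b$ are real.
We first prove a more precise statement. The passage from the Schwarzian
derivative to injectivity through the Dirichlet integral is the method of
Nehari \cite{Ne}.

\begin{prop}\label{angles}
Suppose that $f(a)=f(b)$ and that $f$ has no critical points in $[a,b]$. Let
$z_1,\dots,z_r$ be the critical points of $f$ in $\C\setminus\R$, listed
with multiplicities, and let $\theta_i=\theta(z_i)$. Then
\begin{equation}\label{angle sum}
\sum_{i=1}^r\frac{\theta_i^2}{\pi^2-\theta_i^2}\,\geq\,\frac4{r+4}\,.
\end{equation}
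In particular, $r>0$. If equality holds, then
$z_i\in\{z_1,\bar z_1\}$ for $i=1,\dots,r$.
\end{prop}
\begin{proof}
Since $f(a)=f(b)$, there is a nonzero $h\in V$ with $h(a)=h(b)=0$. The
function $y=h/\sqrt{W_V}$ is analytic near $[a,b]$ and satisfies
$y''+\frac12S_f\,y=0$. Multiplying the equation by $\bar y$ and integrating,
we obtain
\[
0<\int_a^b|y'|^2\,dx=\frac12\int_a^b\Re S_f\ |y|^2\,dx\,.
\]

We have $-\Re w^2\leq(\Im w)^2$ for all $w\in\C$, and the variables $\ep_i$
are real. Hence, for $x\in[a,b]$, Lemma~\ref{schwarzian} and inequality
\eqref{form} with $I=\{1,\dots,r\}$ give
\[
\frac12\Re S_f(x)\leq\frac34\ \E\Bigl(\sum_{i=1}^r\ep_i\Im\frac1{x-z_i}
\Bigr)^2\leq\frac{r+4}{4}\,\sum_{i=1}^r\om_{z_i}(x)^2\,.
\]
The real critical points do not contribute to the imaginary part. By
Lemma~\ref{wirtinger},
\[
\int_a^b|y'|^2\,dx\leq\frac{r+4}{4}\,\sum_{i=1}^r\int_a^b\om_{z_i}^2|y|^2\,dx
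\leq\frac{r+4}{4}\,\sum_{i=1}^r\frac{\theta_i^2}{\pi^2-\theta_i^2}
\int_a^b|y'|^2\,dx\,.
\]
This proves \eqref{angle sum}.

If \eqref{angle sum} is an equality, then Lemma~\ref{wirtinger} is an
equality for every $z_i$. Thus each of the rational functions $\om_{z_i}^2$
is a nonzero multiple of $y''/y$, and so they all have the same poles.
\end{proof}

Now suppose that $\theta(z)\leq\pi/d$ for all finite critical points $z$ of
$f$. Then there are no critical points in $[a,b]$, and
Proposition~\ref{angles} applies. Since $r\leq2d-2$, we have
\[
\frac4{r+4}\leq\sum_{i=1}^r\frac{\theta_i^2}{\pi^2-\theta_i^2}
\leq\frac{r}{d^2-1}\leq\frac2{d+1}\leq\frac4{r+4}\,.
\]
Therefore $r=2d-2$, every $\theta_i$ equals $\pi/d$, and all critical points
of $f$ belong to a pair $\{z,\bar z\}$. A critical point has multiplicity at
most $d-1$, so $f$ is totally ramified at both $z$ and $\bar z$. Hence $f$
has the form \eqref{extremal}. This proves the first two statements of the
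theorem.

Finally, if $\theta(z)=\pi/d$, then the values of $(u-z)/(u-\bar z)$ at $a$
and $b$ differ by the factor $e^{\pm2\pi\sqrt{-1}/d}$. So the function
\eqref{extremal} takes equal values at $a$ and $b$.
\qed

\section{Spaces of arbitrary dimension}\label{sec gen}

\subsection{The Grace--Heawood theorem for Wronskians}

\begin{thm}\label{general}
Let $V$ be an $m$-dimensional space of polynomials of degree at most $d$,
where $d\geq2$. Suppose that a nonzero member of $V$ has at least $m$ zeros,
counted with multiplicities, in the disc $|u|\leq1$. Then $W_V$ has a zero
in the disc $|u|<4d$.
\end{thm}

We prove Theorem~\ref{general} in Section~\ref{proof gen}.

\begin{rem}
Let $m\geq2$ and $d\geq2(m-1)$. Consider the span $V$ of
$1,u,\dots,u^{m-2},u^d$. Then $W_V=u^{d+1-m}$. Set $\alpha=\pi(m-1)/d$. Any
$m$ consecutive zeros of $u^d-1\in V$ lie in a closed disc of radius
$\sin\alpha$ whose center has modulus $\cos\alpha$. Thus the radius $4d$
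cannot be replaced by a number smaller than $\cot\alpha$. For fixed $m$,
this bound grows linearly in $d$.
\end{rem}

\subsection{An estimate for Schur polynomials}

\begin{lem}\label{schur}
Let $\la$ be a partition with at most $m$ parts and $\la_1\leq d+1-m$. Let
$\xi\in\R^m$ satisfy $\sum_j\xi_j=0$, and let
$\delta=\max_j\xi_j-\min_j\xi_j$. Then
\[
s_\la(e^{\xi_1},\dots,e^{\xi_m})\leq s_\la(1,\dots,1)\,e^{d^2\delta^2/16}\,.
\]
\end{lem}
\begin{proof}
Set $\kappa=(d+1-m)/2$, $\rho_j=(m+1)/2-j$ and $\ell_j=\la_j-\kappa+\rho_j$.
Then $|\ell_j|\leq d/2$. Consider the function on $\R^m$
\[
F(\xi)=e^{-\kappa\sum_j\xi_j}\,s_\la(e^{\xi_1},\dots,e^{\xi_m})
=\frac{\det(e^{\ell_j\xi_k})}{\det(e^{\rho_j\xi_k})}\,.
\]
The numerator and the denominator are eigenfunctions of the Laplacian, and
the denominator equals $\prod_{j<k}2\sinh\frac{\xi_j-\xi_k}2$. Hence, at
points with distinct coordinates,
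\begin{equation}\label{casimir}
\sum_j\frac{\pa_j^2F}{F}+\sum_{j<k}\coth\frac{\xi_j-\xi_k}{2}\,
(\pa_jv-\pa_kv)=\sum_j(\ell_j^2-\rho_j^2)\leq\frac{md^2}{4}\,,
\end{equation}
where $v=\log F$.

The function $F$ is a symmetric sum of exponentials of real linear forms
with positive coefficients. Thus $\pa_j^2F\geq0$, and $v$ is symmetric and
convex. It follows that $(\xi_j-\xi_k)(\pa_jv-\pa_kv)\geq0$. We also have
$t^{-1}\coth(t/2)\geq2/\delta^2$ for $0<|t|\leq\delta$. So, if
$\sum_j\xi_j=0$, inequality \eqref{casimir} gives
\[
\sum_j\xi_j\,\pa_jv=\frac1m\sum_{j<k}(\xi_j-\xi_k)(\pa_jv-\pa_kv)
\leq\frac{d^2\delta^2}{8}\,.
\]
By continuity, this holds also when some coordinates coincide. Applying it
at the point $s\xi$, we get $\frac{d}{ds}v(s\xi)\leq s\,d^2\delta^2/8$.
Integration over $s\in[0,1]$ completes the proof.
\end{proof}

Let $V$ be as in Theorem~\ref{general}, with $n\geq1$. For a real
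$n\times m$ matrix $B$, set
\[
\Phi(B)=\log\E\exp\sum_{i=1}^n\Bigl(B_{i,J_i}-\frac1m\sum_{j=1}^mB_{ij}\Bigr).
\]
The function $\Phi$ is continuous and convex.

\begin{lem}\label{rank one}
Let $B_{ij}=t\,c_i\,\xi_j$, where $t\geq0$ and $c_i,\xi_j\in[-1,1]$. Then
$\Phi(B)\leq d^2t^2$.
\end{lem}
\begin{proof}
By convexity, we may assume that $c_i=\pm1$. Let $A=\{i\ |\ c_i=1\}$ and
$\xi_j^\circ=\xi_j-\frac1m\sum_k\xi_k$. By the Cauchy--Schwarz inequality,
\[
2\Phi(B)\leq\log\E\prod_{i\in A}e^{2t\xi^\circ_{J_i}}
+\log\E\prod_{i\notin A}e^{-2t\xi^\circ_{J_i}}\,.
\]
By \eqref{marginal}, each of the two expectations is a convex combination of
the numbers $s_\la(e^{\pm2t\xi^\circ})/s_\la(1,\dots,1)$ with
$\la\subset\nu$. We have $\nu_1\leq d+1-m$, so Lemma~\ref{schur} applies
with $\delta\leq4t$. Hence each logarithm is at most $d^2t^2$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{proof gen}
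By Lemma~\ref{tau} and rescaling, it suffices to prove the following. If
$|z_i|\geq1$ for all $i$, then $\tau_V(\bs x)\neq0$ whenever
$\max_j|x_j|\leq1/(4d)$. We may assume $n\geq1$.

For $\max_j|x_j|<1$, set
\[
G(\bs x)=\E\exp\sum_{i=1}^n\Bigl(\log\Bigl(1-\frac{x_{J_i}}{z_i}\Bigr)
-\frac1m\sum_{j=1}^m\log\Bigl(1-\frac{x_j}{z_i}\Bigr)\Bigr),
\]
with the principal branch of the logarithm. The function $G$ is holomorphic.
By \eqref{mean formula}, it differs from $\tau_V$ by a factor without zeros.
We have $G(0)=1$. Since each $J_i$ is uniformly distributed, the
differential of $G$ at the origin vanishes.

Let $R=1-e^{-1/(2d)}$, and let $\max_j|x_j|\leq R$. Then
$|G(\bs x)|\leq e^{\Phi(B)}$, where
\begin{align*}
B_{ij}&=\log\Bigl|1-\frac{x_j}{z_i}\Bigr|\\
&=\sum_{p=1}^\infty\frac{R^p}{p}\Bigl(\Im(z_i^{-p})\,\Im\frac{x_j^p}{R^p}
-\Re(z_i^{-p})\,\Re\frac{x_j^p}{R^p}\Bigr).
\end{align*}
We have $2\sum_pR^p/p=1/d$. Thus $B$ is a countable convex combination of
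matrices as in Lemma~\ref{rank one} with $t=1/d$. Therefore $\Phi(B)\leq1$,
and $|G(\bs x)|\leq e$.

Fix $\bs x$ with $\max_j|x_j|=R$, and let $g(s)=G(s\bs x)$. The function
$e\,(g-1)/(e^2-g)$ is holomorphic and bounded by one in the unit disc. It
vanishes at $s=0$ to order at least two. By the Schwarz lemma, its modulus
is at most $|s|^2$. At a zero of $g$ its modulus is $1/e$. Hence $g(s)\neq0$
for $|s|<e^{-1/2}$.

We conclude that $\tau_V$ has no zeros with $\max_j|x_j|<R\,e^{-1/2}$. For
$d\geq2$, we have
\[
R\,e^{-1/2}>\frac35\cdot\frac1{2d}\Bigl(1-\frac1{4d}\Bigr)
\geq\frac{21}{80\,d}>\frac1{4d}\,.
\]
The theorem is proved.
\qed

\section{Corollaries}\label{sec cor}

\subsection{The radius of univalence}

\begin{cor}\label{radius}
Let $f$ be a rational function of degree $d\geq2$.
\begin{enumerate}
\item[(i)] If $f(-1)=f(1)$, then $f$ has a critical point in the disc
$|u|\leq\cot\frac{\pi}{2d}$.
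\item[(ii)] If $f$ has no critical points in the disc $|u|<1$, then $f$ is
injective in the disc $|u|<\tan\frac{\pi}{2d}$.
\end{enumerate}
Both constants are sharp for every $d$.
\end{cor}
\begin{proof}
Let $a=-1$, $b=1$ and $|z|>\cot\frac{\pi}{2d}$. For $\zeta=1/z$, we have
$|\zeta|<1$ and
\[
\theta(z)=\Bigl|\arg\frac{1+\zeta}{1-\zeta}\Bigr|
=\arctan\frac{2\,|\Im\zeta|}{1-|\zeta|^2}\leq2\arctan|\zeta|<\frac{\pi}{d}\,.
\]
So (i) follows from Theorem~\ref{rational}.

To prove (ii), let $f$ take equal values at two distinct points of modulus
less than $\tan\frac{\pi}{2d}$. By the triangle inequality for the
hyperbolic metric, an automorphism of the unit disc moves them to $\pm s$
with $0<s<\tan\frac{\pi}{2d}$. The transformed function has degree $d$ and
no critical points in the unit disc. By (i), it has a critical point of
modulus at most $s\cot\frac{\pi}{2d}<1$, a contradiction.

The function \eqref{extremal} with $z=\sqrt{-1}\,\cot\frac{\pi}{2d}$ shows
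that (i) is sharp. After rescaling, it shows that (ii) is sharp.
\end{proof}

\subsection{A bound for the Schwarzian derivative}

\begin{cor}\label{norm}
Let $f$ be a rational function of degree $d\geq2$ without critical points in
the disc $|u|<1$. Then
\[
(1-|u|^2)^2\,|S_f(u)|\leq2(d^2-1)\,,\qquad|u|<1\,.
\]
Equality holds at $u=0$ for $f=(u-1)^d/(u+1)^d$.
\end{cor}
\begin{proof}
The left side is invariant under automorphisms of the disc, so we may take
$u=0$. Lemma~\ref{schwarzian} and inequality \eqref{form} with $c_i=1/z_i$
give $|S_f(0)|\leq n(n+4)/2\leq2(d^2-1)$. For the case of equality, see
Section~\ref{example}.
\end{proof}

\subsection{Disconjugacy on convex sets}
Let $C\subset\C$ be a non-empty compact convex set. For $z\notin C$, let
$\theta(z,C)$ be the opening of the smallest closed sector with vertex $z$
that contains $C$.

\begin{cor}\label{convex}
Let $V$ be an $m$-dimensional space of polynomials. Suppose that the zeros
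$z_1,\dots,z_n$ of $W_V$ lie outside $C$ and that
$\sum_{i=1}^n\theta(z_i,C)<\pi$. Then every nonzero member of $V$ has fewer
than $m$ zeros in $C$, counted with multiplicities.
\end{cor}
\begin{proof}
For $\bs x\in C^m$, the products in \eqref{mean formula} are nonzero and lie
in one sector with vertex $0$ and opening less than $\pi$. Hence their
average $\tau_V(\bs x)$ is nonzero, and Lemma~\ref{tau} applies.
\end{proof}

If $C$ is a real segment and all $z_i$ are real, then all the angles vanish,
and Corollary~\ref{convex} becomes the disconjugacy theorem of \cite{KP}.

\subsection{Example: two critical points}\label{example}
Let $f=(u-z)^d/(u-w)^d$, where $z\neq w$. Then
$W_V=(u-z)^{d-1}(u-w)^{d-1}$ and
\[
\tau_V(x_1,x_2)=\frac1d\,\sum_{k=0}^{d-1}
\bigl((x_1-z)(x_2-w)\bigr)^k\,\bigl((x_2-z)(x_1-w)\bigr)^{d-1-k}\,.
\]
This expression has the form \eqref{mean formula}. One chooses $k$ uniformly
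from $\{0,\dots,d-1\}$ and assigns $x_1$ to $k$ copies of $z$ and to $d-1-k$
copies of $w$. The sum of the signs $\ep_i$ over the copies of $z$ is
$2k-d+1$, and the sum over the copies of $w$ is the opposite number. The
mean square of this number is $(d^2-1)/3$, and the computation of
Lemma~\ref{schwarzian} gives
\[
S_f(u)=-\frac{d^2-1}{2}\,\Bigl(\frac1{u-z}-\frac1{u-w}\Bigr)^2.
\]
For $z=1$, $w=-1$, we get $|S_f(0)|=2(d^2-1)$. For $w=\bar z$, we get
$\frac12S_f=(d^2-1)\,\om_z^2$ on the real line. This is the potential that
gives equality in Lemma~\ref{wirtinger} when $\theta(z)=\pi/d$.

\end{document}
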